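# The mass splitting in solutions of the atmospheric neutrino data with arbitrary decay and decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exotic solutions of the atmospheric neutrino data have so far been tested one model at a time. Here three inequalities are derived for the $\nu_\mu$ survival probability. They hold for any finite number of active and sterile states, any invisible decay matrix and any decoherence with Hermitian Lindblad operators, and they contain no damping rate. The first limits the recovery after the dip. The second shows that, once the oscillation phase exceeds $\pi/4$, damping cannot make it advance faster than the largest level splitting allows. Equality forces the undamped two flavor formula. The third limits the energy dependence for an arbitrary matter profile. The results are analytic, and no new fit is performed.

## 1 Introduction

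The deficit of atmospheric muon neutrinos [1] is well described by $\nu_\mu\leftrightarrow\nu_\tau$ oscillations with nearly maximal mixing. In 2001 Yasuda [2] surveyed the alternatives and concluded that the (2+2)- and (3+1)-schemes, neutrino decay [3] and decoherence [4] also fitted the data. He pointed to the dip in the survival probability as the test of the last two.

The dip was then seen by Super-Kamiokande [5], and MINOS [6] excluded the pure decay and pure decoherence formulae at $7\sigma$ and $9\sigma$. The (2+2)-scheme has been ruled out [7], and the (3+1) explanation of LSND is strongly disfavored [8]. Decay [9,10] and decoherence [11–13] are now fitted as additions to oscillations, and the stability of the oscillation parameters is checked case by case [14]. Each analysis fixes the number of states and the matrix form of the damping. This leaves open whether some other damping could imitate the oscillation pattern with a smaller mass splitting, or with none.

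The closest general result is the Mandelstam–Tamm speed limit [15], which assumes unitary evolution; speed limits were applied to neutrinos in Ref. [16]. The versions for open systems [17] contain the dissipator, so they give no information when its strength is unknown. Bendixson's theorem [18] bounds the imaginary parts of the eigenvalues of a damped generator, but not the shape of a sum of many damped modes. Related bounds for classical Markov processes [19] involve entropy production or cycle affinities.

In this paper I show that the damping can be eliminated from the problem. The results are Eqs. (9), (11) and (17). Each is saturated by ordinary oscillations, the last for energy independent damping, and to my knowledge they are new.

## 2 Oscillations due to mass

### 2.1 Two flavors

Let $P(L)\equiv P(\nu_\mu\to\nu_\mu)$ at fixed energy $E$. With two flavors,

$$P=1-\sin^22\theta\,\sin^2(\omega L/2),\qquad \omega=\Delta m^2/2E. \tag{1}$$

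The average over large distances is $P_\infty=1-\frac12\sin^22\theta$, and

$$\left(\frac{dP}{dL}\right)^2=\omega^2(1-P)(1+P-2P_\infty). \tag{2}$$

Thus $\omega$ can be read off from the value of $P$, its slope and the plateau. I will show that for $\omega L\ge\pi/2$ this reading can only underestimate the true splitting, whatever damping is present.

### 2.2 Any number of flavors

For $N$ states the Hamiltonian is $H=\mathcal M^2/2E+V$, where $V$ is the matter potential. Let $\omega$ be the difference between its largest and smallest eigenvalues, and put

$$\phi\equiv\omega L/2 .$$

In vacuum $\omega=\Delta m^2_{\max}/2E$, where $\Delta m^2_{\max}$ is the largest mass squared difference. Matter can increase $\omega$ by at most the spread of the eigenvalues of $V$. In the crust this corresponds to about $2\times10^{-4}\,(E/{\rm GeV})\ {\rm eV}^2$.

I regard Hermitian matrices as real vectors, with $\langle X,Y\rangle={\rm Tr}\,XY$ and $\|X\|^2=\langle X,X\rangle$. The map $\mathcal AX\equiv-i[H,X]$ is antisymmetric and obeys $\|\mathcal AX\|\le\omega\|X\|$. For any $u,w$, write $f=\langle w,u\rangle$ and $c=\|u\|\|w\|$. Since $\mathcal Au$ is orthogonal to $u$,

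$$|\langle w,\mathcal Au\rangle|\le\omega\sqrt{c^2-f^2}. \tag{3}$$

If $u$ and $w$ are positive semidefinite, there is the stronger bound

$$|\langle w,\mathcal Au\rangle|\le\omega\sqrt{f(c-f)}. \tag{4}$$

This is a case of the Bernstein–Szegő inequality [20], and it can be seen directly. Up to a multiple of the identity, $H$ is a convex combination of Hermitian matrices $\omega Z/2$ with $Z^2=1$. The left side of (4) is convex in $H$, so it suffices to take $H=\omega Z/2$. Then $h(t)=\langle w,e^{-iHt}ue^{iHt}\rangle$ is a constant plus a sinusoid of frequency $\omega$, and $0\le h\le c$. Hence $h'^2=\omega^2(h-h_{\min})(h_{\max}-h)\le\omega^2h(c-h)$. Setting $t=0$ gives (4).

### 2.3 Schemes with heavy sterile states

In the (2+2)- and (3+1)-schemes the mass eigenstates form clusters, with projectors $\Pi_k$. At atmospheric baselines the phases between clusters are averaged out. As usual in this limit, I drop the elements of $V$ that connect different clusters. The averaging then amounts to replacing the initial and final state $|\nu_\mu\rangle\langle\nu_\mu|$ by

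$$\rho_0=\sum_k\Pi_k|\nu_\mu\rangle\langle\nu_\mu|\Pi_k .$$

All density matrices are now block diagonal, so a separate constant may be subtracted from each block of $H$. Therefore $\omega$ and $\Delta m^2_{\max}$ refer to the largest splitting *within* a cluster, and the eV$^2$ scale drops out.

Below I use only $\rho_0\ge0$ and $\|\rho_0\|\le1$. The case without averaging is that of a single cluster.

## 3 Exotic solutions

### 3.1 General decay and decoherence

I take the evolution along the path to be

$$\frac{d\rho}{dx}=\mathcal L\rho\equiv(\mathcal A-\mathcal S)\rho,\qquad \mathcal SX=\tfrac12\{\Gamma,X\}+\sum_a[K_a,[K_a,X]], \tag{5}$$

with $\rho(0)=\rho_0$ and $P=\langle\rho_0,\rho(L)\rangle$. Here $\Gamma\ge0$ is the matrix of invisible decay rates and the $K_a$ are Hermitian. They may have any size and need not commute with each other or with $H$. In the schemes of Sec. 2.3 they are taken to be block diagonal.

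This class contains the decay and decoherence scenarios of Ref. [2], decay with mismatched mass and decay eigenstates [21], the phase perturbation and state selection models of Ref. [13], and all their combinations.

Eq. (5) preserves positivity [22]. The map $\mathcal S$ is symmetric, and it is nonnegative because

$$\langle X,\mathcal SX\rangle={\rm Tr}\,\Gamma X^2+\sum_a{\rm Tr}\,[K_a,X]^\dagger[K_a,X]\ge0 .$$

Hence the evolution never increases $\|X\|$. The adjoint $\mathcal L^\dagger=-\mathcal A-\mathcal S$ is again of the form (5), with $H\to-H$.

In this class the *position* of the dip does not measure the mass. Take two flavors with $H=\omega\sigma_x/2$ and $\Gamma=2\gamma|\nu_\mu\rangle\langle\nu_\mu|$. The survival amplitude obeys $\psi''+\gamma\psi'+\omega^2\psi/4=0$, with $\psi(0)=1$ and $\psi'(0)=-\gamma$. For $\gamma\gg\omega$ it vanishes at $L\simeq(2/\gamma)\ln(2\gamma/\omega)$. An exact zero of $P$ can therefore occur at arbitrarily small $\omega L$.

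In Secs. 3.2 and 3.3 the energy is fixed and $\mathcal L$ is independent of $x$, so nothing is assumed about the energy dependence of the damping. If $\mathcal L\propto1/E$, as in the fits of Ref. [5], the same results hold in the variable $L/E$.

A plateau can be measured only over a finite range. For any length $\Lambda>0$ I therefore define

$$\bar P(L)=\int_0^\infty\frac{dy}{\Lambda}\,e^{-y/\Lambda}P(L+y)=\langle\rho_0,\mathcal R\,e^{L\mathcal L}\rho_0\rangle,\qquad \mathcal R\equiv(1-\Lambda\mathcal L)^{-1}. \tag{6}$$

If $z=\mathcal RX$, then $\langle X,z\rangle=\|z\|^2+\Lambda\langle z,\mathcal Sz\rangle\ge\|z\|^2$. Expanding the squares gives

$$\|(2\mathcal R-1)X\|\le\|X\|,\qquad \|(1-\mathcal R)X\|^2\le\|X\|^2-\langle X,\mathcal RX\rangle , \tag{7}$$

and the same holds for $\mathcal R^\dagger$. The first relation is the familiar contractivity of the Cayley transform [23].

### 3.2 Recovery after the dip

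Evolve the source forward and the detector backward:

$$u(t)=e^{t\mathcal L}\rho_0,\qquad w(t)=e^{t\mathcal L^\dagger}\rho_0 .$$

Both matrices are positive, and $\langle w,u\rangle=P(2t)$. Put $q=\frac12(\|u\|^2+\|w\|^2)\le1$ and $r=\frac12\|u-w\|^2$. Then

$$P(2t)=q-r,\qquad 0\le r\le1,\qquad r(0)=0 .$$

The damping acts in the same way on $u$ and $w$, so it can only bring them closer:

$$\frac{dr}{dt}=\langle u-w,\mathcal A(u+w)\rangle-\langle u-w,\mathcal S(u-w)\rangle\le-2\langle w,\mathcal Au\rangle .$$

In (4) I now have $f=q-r\le1-r$ and $c-f\le q-f=r$. Therefore $dr/dt\le2\omega\sqrt{r(1-r)}$, and $\arcsin\sqrt r$ grows at a rate of at most $\omega$. At $t=L/2$ this gives $r\le\sin^2\phi$, provided $\phi\le\pi/2$. For any linear map $\mathcal T$ that does not increase the norm, it follows that

$$\langle w,\mathcal Tu\rangle\le q=P(L)+r\le P(L)+\sin^2\phi . \tag{8}$$

The choices $\mathcal T=e^{(L'-L)\mathcal L}$ and $\mathcal T=2\mathcal R-1$ give the first result. **For $\phi\le\pi/2$, every $L'\ge L$ and every $\Lambda>0$,**

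$$\boxed{\;P(L')-P(L)\le\sin^2\phi,\qquad \bar P(L)-P(L)\le\tfrac12\sin^2\phi\;} \tag{9}$$

Maximal two flavor mixing saturates the first inequality for every such $\phi$, with $L'=2\pi/\omega$. It saturates the second at $\phi=\pi/2$ as $\Lambda\to\infty$. Since $\mathcal T$ is arbitrary, the longer path in the first inequality may cross any medium, provided that its first and last $L/2$ are uniform as assumed.

For $\omega=0$, Eq. (9) says that $P$ cannot rise at all. For $\omega>0$ it turns the depth of the dip below the plateau into a lower bound on the mass. The second inequality does not require the next maximum to be resolved.

As an illustration in vacuum, suppose that $P$ at $L/E=500$ km/GeV lies at least $0.4$ below $\bar P$. Then $\phi\ge\arcsin\sqrt{0.8}=1.107$. With $\phi=1.267\,(\Delta m^2_{\max}/{\rm eV}^2)(L/E)/({\rm km/GeV})$, this gives $\Delta m^2_{\max}>1.7\times10^{-3}\ {\rm eV}^2$.

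### 3.3 The oscillation phase

Apply the average (6) twice to obtain $\bar{\bar P}$, and define

$$F(L)=P(L)-2\bar P(L)+\bar{\bar P}(L),\qquad D=1-\bar P(0),\qquad F=D\cos2\Phi, \tag{10}$$

with $0\le\Phi\le\pi/2$. I exclude the trivial case $P\equiv1$, so that $D>0$. The bound $|F|\le D$ is shown below. These quantities are built from the survival probability alone, and $\Phi$ is the observed oscillation phase.

The second result is that, **for every $L>0$ and $\Lambda>0$, wherever $|F|<D$,**

$$\boxed{\;\left|\frac{d\Phi}{dL}\right|\le\max\left(\frac\omega2,\ \frac{\pi}{4L}\right)\;} \tag{11}$$

To derive it, put $a=(1-\mathcal R)\rho_0/\sqrt D$ and $b=(1-\mathcal R^\dagger)\rho_0/\sqrt D$. By (7), $\|a\|\le1$ and $\|b\|\le1$. Moreover

$$f(L)\equiv F/D=\langle b,e^{L\mathcal L}a\rangle ,$$

so $|f|\le1$. For $0\le x\le L$, now let $u(x)=e^{x\mathcal L}a$ and $w(x)=e^{(L-x)\mathcal L^\dagger}b$. At *every* point $x$ of the path,

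$$f=\langle w,u\rangle,\qquad \frac{df}{dL}=\langle w,\mathcal Au\rangle-\langle w,\mathcal Su\rangle . \tag{12}$$

The idea is that damping shortens $u$ and $w$, which reduces the first term by more than the second term can add.

Define the losses $\xi=1-\|u\|^2$, $\eta=1-\|w\|^2$ and $\ell=(\xi+\eta)/2$, all of which are nonnegative. With a prime for $d/dx$,

$$\xi'=2\langle u,\mathcal Su\rangle,\qquad \eta'=-2\langle w,\mathcal Sw\rangle,\qquad \|u\|\|w\|\le1-\ell .$$

Let $\sigma=\sqrt{1-f^2}$. Then $\ell\le1-|f|\le\sigma\le1$, so $(1-\ell)^2-f^2\le(\sigma-\ell)^2$. Eq. (3) gives

$$|\langle w,\mathcal Au\rangle|\le\omega(\sigma-\ell). \tag{13}$$

For the second term, let $\mathcal B$ be any symmetric map with $-\mathcal S\le\mathcal B\le\mathcal S$, and let $\alpha,\beta\ge0$. Evaluate the quadratic form of $\mathcal B$ on $\sqrt\alpha\,u\pm\sqrt\beta\,w$ and subtract. This gives

$$2\sqrt{\alpha\beta}\,|\langle w,\mathcal Bu\rangle|\le\alpha\langle u,\mathcal Su\rangle+\beta\langle w,\mathcal Sw\rangle=\tfrac12(\alpha\xi'-\beta\eta'). \tag{14}$$

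Choose $\mathcal B=\mathcal S$, $\alpha=\cos^2(\pi x/2L)$ and $\beta=\sin^2(\pi x/2L)$. The weight

$$g\equiv\beta'=-\alpha'=\frac\pi L\sqrt{\alpha\beta}$$

has unit integral. Writing $\bar\ell=\int_0^Lg\,\ell\,dx$ and integrating by parts, I find

$$\int_0^Lg\,|\langle w,\mathcal Su\rangle|\,dx\le\frac{\pi}{4L}\left[\int_0^Lg\,(\xi+\eta)\,dx-\xi(0)-\eta(L)\right]\le\frac{\pi}{2L}\,\bar\ell .$$

Averaging (12) with the weight $g$ therefore yields

$$\left|\frac{df}{dL}\right|\le\omega\,(\sigma-\bar\ell)+\frac{\pi}{2L}\,\bar\ell,\qquad 0\le\bar\ell\le\sigma . \tag{15}$$

Since $|df/dL|=2\sigma|d\Phi/dL|$, this proves (11).

**Saturation.** For the two flavor formula (1) with splitting $\omega_0$, Eq. (10) gives

$$F=D\cos\left(\omega_0L-2\,{\rm arccot}\,\omega_0\Lambda\right)$$

for every mixing angle and every $\Lambda$. The observed phase then advances at the rate $\omega_0/2$. Any model that reproduces this rate at a point with $\omega_0L>\pi/2$ must have $\omega\ge\omega_0$. For $\Delta m^2_{\rm atm}=2.5\times10^{-3}\ {\rm eV}^2$ the condition is $L/E\gtrsim250$ km/GeV, which includes the whole dip.

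**The case of equality.** Suppose that $|d\Phi/dL|=\omega/2$ at a single point with $\omega L>\pi/2$ and $|F|<D$. Then (15) forces $\bar\ell=0$. Hence $\|u\|=\|w\|=1$ and $\mathcal Su=0$ along the path. By analyticity, $e^{x\mathcal L}a=e^{x\mathcal A}a$ for all $x\ge0$.

Eq. (12) now gives $\omega\sigma=|\langle w,\mathcal Au\rangle|\le\sigma\|\mathcal Aa\|$, so $\|\mathcal Aa\|=\omega$. Since $-\mathcal A^2\le\omega^2$, this means $\mathcal A^2a=-\omega^2a$. Thus $u(x)$ is a pure sinusoid of frequency $\omega$.

The identity $(1-\Lambda\mathcal L)(1-\mathcal R)=-\Lambda\mathcal L$ gives $\rho'=\sqrt D\,(u'-u/\Lambda)$, so $\rho(x)$ is a constant plus a sinusoid. Its norm is periodic and nonincreasing, hence constant, and therefore $\mathcal S\rho(x)=0$.

Finally, $\|a\|=1$ and (7) require $P(0)=\|\rho_0\|^2=1$. A constant plus a sinusoid that lies in $[0,1]$ and starts at 1 has the form (1). So **equality at one point implies the two flavor formula at all distances, with no damping acting on the beam.** In particular, the constant term that distinguishes the (2+2)-scheme in Ref. [2] must vanish.

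**The plateau form.** The function $P$ is a bounded finite sum of exponentials times polynomials. As $\Lambda\to\infty$, both $\bar P$ and $\bar{\bar P}$ therefore tend to its long distance average $P_\infty$. Their derivatives tend to zero, because $d\bar P/dL=(\bar P-P)/\Lambda$. Eq. (15) becomes

$$\left(\frac{dP}{dL}\right)^2\le\max\left(\omega,\frac{\pi}{2L}\right)^2(1-P)(1+P-2P_\infty), \tag{16}$$

which is the promised extension of (2).

Any lower bound $P_*$ may replace $P_\infty$ in (16). With $P=1-2(1-P_*)\sin^2\Phi$, integration gives

$$|\Phi(L_2)-\Phi(L_1)|\le(L_2-L_1)\max(\omega/2,\ \pi/4L_1),$$

so no derivative has to be measured.

For example, suppose that in vacuum $P_\infty\ge0.48$, that $P\le0.12$ at 600 km/GeV, and that $P\ge0.88$ at 890 km/GeV. Each value is within 0.02 of the curve with maximal mixing and $\Delta m^2=2.5\times10^{-3}\ {\rm eV}^2$. The phase changes by at least $1.167-0.347=0.82$, whereas the term $\pi/4L_1$ allows only $0.38$. Hence $\Delta m^2_{\max}>2.2\times10^{-3}\ {\rm eV}^2$ in every model of the class. With real data a finite $\Lambda$ is preferable, because the solar splitting lowers the true plateau.

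### 3.4 Energy dependence in matter

An accelerator experiment, or a single zenith angle in an atmospheric experiment, scans $E$ on a fixed path. I now let $V$ and $\mathcal S$ depend on $x$ in an arbitrary piecewise continuous way. The potential $V$ is independent of $E$ but otherwise free, so flavor changing neutral current interactions are included. For the damping I assume

$$-n\mathcal S\le E\,\partial_E\mathcal S\le n\mathcal S .$$

This holds for any sum of decay and decoherence terms proportional to $E^{n_j}$ with $|n_j|\le n$.

The third result is that, **with the vacuum phase $\phi_m=\Delta m^2_{\max}L/4E$,**

$$\boxed{\;\left(E\frac{\partial P}{\partial E}\right)^2\le4\phi_m^2\,P(1-P)+n^2(1-P)^2(1+P)\;} \tag{17}$$

To derive it, let $u(x)$ be $\rho_0$ evolved forward from the source. Let $w(x)$ be $\rho_0$ evolved backward from the detector with $\mathcal L^\dagger$. Both are positive, and $\langle w,u\rangle=P$ for all $x$. Define $\xi,\eta,\ell$ as before. First order perturbation theory gives exactly

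$$E\frac{\partial P}{\partial E}=-\int_0^L\Big[\langle w,\mathcal A_mu\rangle+\langle w,(E\partial_E\mathcal S)u\rangle\Big]dx,\qquad \mathcal A_mX\equiv-\frac{i}{2E}[\mathcal M^2,X].$$

The potential does not appear explicitly. For any $s>0$, Eq. (4) bounds the first term by

$$|\langle w,\mathcal A_mu\rangle|\le\frac{2\phi_m}{L}\sqrt{P(1-\ell-P)}\le\frac1L\left[s(1-\ell-P)+\frac{\phi_m^2P}{s}\right]. \tag{18}$$

The second term vanishes if $n=0$. Otherwise I use (14) with

$$\mathcal B=\frac{E\partial_E\mathcal S}{n},\qquad \alpha=\epsilon+s\left(1-\frac xL\right),\qquad \beta=\epsilon+\frac{sx}{L},$$

where $\epsilon>0$ solves $\epsilon(s+\epsilon)=n^2/4$. Then $2\sqrt{\alpha\beta}\ge n$, and integration by parts gives

$$\int_0^L|\langle w,(E\partial_E\mathcal S)u\rangle|\,dx\le\frac sL\int_0^L\ell\,dx+\frac\epsilon2\left[\xi(L)+\eta(0)\right]. \tag{19}$$

Since $P\le\|u(L)\|$ and $P\le\|w(0)\|$, the last term is at most $\epsilon(1-P^2)$. The unknown loss $\ell$ cancels between (18) and (19). Using $\epsilon\le n^2/4s$, I obtain

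$$\left|E\frac{\partial P}{\partial E}\right|\le s(1-P)+\frac1s\left[\phi_m^2P+\frac{n^2}{4}(1-P^2)\right].$$

Minimizing over $s$ gives (17).

For $n=0$, maximal two flavor mixing saturates (17) at every energy. More generally, suppose that a model matches the value and the slope of $\cos^2\phi_0$, with $\phi_0=\Delta m^2_{\rm atm}L/4E$, at one energy where $0<P<1$. Then

$$\phi_m^2\ge\phi_0^2-n^2\,\frac{1-P^2}{4P}.$$

Halfway up the rise after the dip, where $\phi_0=3\pi/4$ and $P=1/2$, this gives

| $n$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $\Delta m^2_{\max}/\Delta m^2_{\rm atm}\ge$ | 1 | 0.96 | 0.85 | 0.62 |

The column $n=1$ covers every invisible decay with time dilated rates. It also covers decoherence proportional to $E^{-1}$, $E^0$ or $E$, combined with such decay and with any energy independent matter effect.

### 3.5 Limitations

The numbers above follow from stated assumptions about $P$. They are not confidence limits, and they do not tighten the limits on specific rates in Refs. [9–14]. A confidence limit would require folding the inequalities with fluxes and detector response, which I have not done. At fixed $\omega$, Eqs. (9) and (11) define a convex set of functions $P$. The minimum of $\chi^2$ over that set is a lower bound on $\chi^2$ for all the models at once.

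The inequalities bound the largest unaveraged splitting from below. In (9) and (11), any coherent term counts toward $\omega$, including one induced by Lorentz violation or by an environment [24]. I do not claim that the constant $\pi/4$ in (11) or the $n^2$ term in (17) is optimal.

Visible decay with regeneration lies outside the class (5), as do general non-Hermitian Lindblad operators. Some restriction on the latter is unavoidable. For Hermitian $G$, the Lindblad operator $\sqrt\gamma\,e^{-iG/\gamma}$ generates $-i[G,\rho]$ as $\gamma\to\infty$, so it can hide an arbitrary Hamiltonian.

## 4 Summary

The dip was proposed as a way to separate oscillations from particular decay and decoherence formulae. I have extended it to a quantitative test of all models of the form (5), with any number of states and any damping strength. The recovery after the dip obeys (9). The observed phase obeys (11), so damping cannot reproduce the atmospheric oscillation rate with a smaller level splitting. The smallest splitting is reached only by the undamped two flavor formula. On a fixed path through arbitrary matter, Eq. (17) requires at least 96% of the standard mass splitting to reproduce the rise after the dip, for damping rates that vary no faster than $E^{\pm1}$.
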